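# Renormalizable truncations of the Dyson–Schwinger equations of φ⁴ theory in four dimensions

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine which self-consistent truncations of the Dyson–Schwinger equations of four-dimensional φ⁴ theory can be renormalized, to all orders, by finitely many counterterms independent of the medium. For a general quartic coupling tensor, the least number of coupling counterterms is the rank of an explicit matrix indexed by graphs. The only multiplicatively renormalizable truncation with a nonzero self-energy is the exact theory, up to rescaling. For the vertex equation attached to a formal series $P$, the rank is finite exactly when the compositional inverse of $h-P(h)$ is rational. Two coupling counterterms renormalize the parquet approximation, whereas no finite number renormalizes the $n$PI equations with $n\geq4$ at four or more loops. For $n=4$ the obstruction persists for a single field and for any finite system of auxiliary equations. We renormalize the 4PI equations by a bare coupling that depends on a spectral parameter.

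**Contents**

1. Preliminaries
2. Truncations and their counterterms
3. When is a truncation renormalizable?
4. Is finite rank sufficient?
5. The case of a single field
6. The case of the $n$PI effective actions

## Introduction

Bergbauer and Kreimer [BK] showed that the usual combinatorial Dyson–Schwinger equations generate Hopf subalgebras. This is the algebraic reason why a few constants absorb all their divergences. Foissy [F1] proved that the property is rare: for the equation $X=B^+(P(X))$ on rooted trees, it holds only for a two-parameter family of series $P$, and it generically gives the Faà di Bruno algebra. Systems of equations are treated in [F2]. The equations solved in practice, however, are truncations built from Feynman graphs, whose divergences overlap.

For such truncations, results have been obtained case by case. The 2PI approximations of φ⁴ theory are renormalized by finitely many counterterms, independent of the temperature or of any other medium [HK, BIR, BBRS]. It was suggested in [BBRS] that similar methods apply to the higher $n$PI effective actions of [DM, B, CG]. Carrington, Friesen, Phillips and Pickering [CFPP] report that no construction of counterterms is known beyond the 2PI level. They assert, without proof, that finitely many do not suffice for the 4PI equations, and they use flow equations instead. A criterion for the quark sector of QCD, under assumptions on ultraviolet behaviour, appears in [FP].

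Here we treat all self-consistent truncations of φ⁴ theory at once, using the actual Feynman integrals. We obtain:

1. A necessary and sufficient condition for finitely many counterterms to suffice, the least number of them, and the equations in which they occur.
2. The list of multiplicatively renormalizable truncations.
3. The failure of every finite set of counterterms for the $n$PI equations with $n\geq4$, at every loop order $L\geq4$.
4. An explicit all-order renormalization of the parquet and 4PI equations.

All statements concern formal series in the coupling, in the symmetric phase and in dimensional regularization.

Several ideas are borrowed. Our matrix is an analogue of the Hankel matrix of a rational series [Fl] and of the connection matrices of [FLS]. Lemma 16 adapts the filtering of graph grammars [CE]. The induction in section 3.3 is close to the argument that conservation laws and crossing symmetry together force the exact theory [Sm, KD].

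Section 1 collects the classical facts we use, and section 2 states the main theorems. Necessary conditions are proved in section 3 and sufficient ones in section 4. Section 5 deals with a single field, where a transcendence argument is needed. Section 6 applies the results to the $n$PI hierarchy.

**Notations.**

1. $K=\mathbb C((\varepsilon))$. An element of $K$ is *regular* if it lies in $\mathbb C[[\varepsilon]]$.
2. $|\Gamma|$ is the number of vertices of a graph $\Gamma$, and $\ell(\Gamma)$ is its number of loops.
3. $\sum'_\Gamma$ is a sum over isomorphism classes, each term being divided by $|\mathrm{Aut}\,\Gamma|$.

## 1. Preliminaries

### 1.1 Graphs and skeletons

Graphs may have multiple edges and self-loops. Their legs are numbered, and isomorphisms respect the numbering. Unless stated otherwise, a vertex has valence 4, or has valence 2 and a type, 0 or 1. A graph is *plain* if all its vertices have valence 4. It is *divergent* if it is connected and bridgeless (1PI), has at least one edge, and has two or four legs. We write $\bullet$ for the vertex with four legs, and $\tau$ for the vertex with two legs and a self-loop.

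A subgraph is given by a set of edges. A *spinney* $\delta$ of $\Gamma$ is a possibly empty set of vertex-disjoint divergent subgraphs, with a type attached to each two-legged one. Contracting them gives $\Gamma/\delta$. Conversely, $C[\gamma_1,\dots,\gamma_p]$ denotes the insertion of the $\gamma_i$ at chosen vertices of $C$ with numbered half-edges. Orbit counting turns $\sum'_\Gamma\sum_\delta$ into $\sum'_C\sum'_{(\gamma_v)}$, where $C=\Gamma/\delta$. We use this freely.

A *skeleton* is a plain divergent graph with no proper divergent two-legged subgraph. Let $\mathbb S_2$ and $\mathbb S_4$ be the sets of skeletons with two and four legs, and let $\mathbb S=\mathbb S_4\cup\{\bullet\}$. The *completion* of a graph is obtained by joining its two legs, or by joining its four legs to a new vertex. The following facts are standard.

- A plain graph with two or four legs lies in $\mathbb S_2\cup\mathbb S$ if and only if its completion is 4-edge-connected. All edge cuts of a completion are even.
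- Inserting elements of $\mathbb S$ into a skeleton other than $\tau$ gives a skeleton.
- The divergent subgraphs of $\gamma\in\mathbb S_4$ are those induced by the sets of at least two vertices having four outgoing half-edges. They and their quotients lie in $\mathbb S$.

Let $\langle\gamma,\gamma'\rangle$ be the graph obtained by joining the legs $2,3,4$ of $\gamma$ to those of $\gamma'$. An element of $\mathbb S_2\setminus\{\tau\}$ has its legs at distinct vertices, and is of the form $\langle\bullet,\gamma\rangle$ with $\gamma\in\mathbb S$.

### 1.2 The parquet decomposition

A *channel* is one of the three pairings of four legs. For $s=12|34$, the graph $\gamma*_s\gamma'$ is obtained by joining the legs $3,4$ of $\gamma$ to the legs $1,2$ of $\gamma'$. The other products $*_c$ are defined by permutation. An element of $\mathbb S$ is *$c$-irreducible* if it is not a $*_c$-product.

A four-legged skeleton is *primitive* if it has no proper divergent subgraph. The three *bubbles* $\bullet*_c\bullet$ are primitive. Let $\mathbb P$ be the set of the other primitives. The next lemma is classical [DM]; it is also the cactus structure [DKL] of the minimum cuts of the completion.

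**Lemma 1.** *Every $\gamma\in\mathbb S_4$ has exactly one of the following forms, and the vertex sets of the $\gamma_i\in\mathbb S$ are unique:*

1. *$\gamma_1*_c\cdots*_c\gamma_n$, for a unique channel $c$, with $n\geq2$ and $c$-irreducible "links" $\gamma_i$;*
2. *$\pi[\gamma_1,\dots,\gamma_n]$, with $\pi\in\mathbb P$ and $n=|\pi|$.*

The *chain* $B_n$ is $\bullet*_s\cdots*_s\bullet$, with $n$ factors.

### 1.3 Amplitudes and minimal subtraction

The *data* consist of a number of fields $N$, a symmetric tensor $\lambda\in(\mathbb C^N)^{\otimes4}$, test functions in $\mathcal E=C_c^\infty(\mathbb R^4,\mathbb C^N)$ for the legs, and a *medium* $D$. The medium is a symmetric element of $\mathcal E\otimes\mathcal E$, and the free propagator is
$$G_0=(1-\Delta)^{-1}+D.$$
Thus $D$ models the state of the system, which changes the propagator by a smooth kernel. Four-valent vertices carry $\lambda$. Two-valent vertices carry $1$ or $\Delta$, according to their type.

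To define the amplitude $\phi(\Gamma)\in K$, expand each $G_0$. The edges carrying $D$ are cut and act as test functions. What remains is a massive Euclidean integral, computed in dimension $4-\varepsilon$ with external momenta in $\mathbb R^4$.

We use the renormalization theorem for minimal subtraction [Sp, BM], together with 't Hooft's pole relation; see [Co, chapters 5 and 7], and [CK] for the form (1).

**Theorem 2.** *There are $S(\gamma)\in\varepsilon^{-1}\mathbb C[\varepsilon^{-1}]$ and $\beta(\gamma)\in\mathbb C$, defined for divergent $\gamma$ (with a type if $\gamma$ has two legs), with the following properties. Put $S(\bullet)=1$ and $S(\delta)=\prod_{\gamma\in\delta}S(\gamma)$.*

1. *For $D=0$ and every graph $\Gamma$, the amplitude of $\mathcal R\Gamma=\sum_\delta S(\delta)\,\Gamma/\delta$ is regular.*
2. *For $\Gamma$ divergent with four legs, summing over the one-element spinneys,*
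$$\varepsilon\,\ell(\Gamma)S(\Gamma)=-\sum_{\gamma}\beta(\gamma)S(\Gamma/\gamma).\tag{1}$$
3. *$S(\Gamma)=0$ if $\Gamma$ has four legs and a vertex of type 0. Also, $\beta(\tau)=0$ for type 1.*
4. *$\beta(\gamma)>0$ if $\gamma$ is primitive: it is a positive multiple of the period of $\gamma$.*

Assertion 1 extends to all $D$, by applying it to each cut graph.

A *marked graph* is a connected plain graph $\Gamma$ with a spinney $\delta$. Its amplitude $\phi(\Gamma,\delta)$ is that of $\Gamma/\delta$, where the vertex coming from $\gamma\in\delta$ carries the tensor $\lambda^\gamma$ obtained by contracting copies of $\lambda$ along $\gamma$. We let $\mathcal R$ act on marked graphs by acting on $\Gamma/\delta$ and marking the edges that it contracts. The tensor factors are unchanged, so $\phi(\mathcal R(\Gamma,\delta))$ is regular.

## 2. Truncations and their counterterms

### 2.1 Construction

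A *weight* is a complex function $w$ on the classes of connected plain graphs with two or four legs. It stands for the Green functions $\sum'w(\Gamma)\phi(\Gamma)$.

**Definition 3.** Choose numbers $w(\Gamma)$ for $\Gamma\in\mathbb S_2\cup\mathbb S$, with $w(\bullet)=1$ and with $w$ invariant under the exchange of legs on $\mathbb S_2$. The associated *truncation* is the weight obtained by expanding the solution $(\Sigma,V)$ of
$$G=G_0+G_0\Sigma G,\qquad \Sigma={\sum_{\sigma\in\mathbb S_2}}'w(\sigma)\,\sigma(\lambda),\qquad V={\sum_{\gamma\in\mathbb S}}'w(\gamma)\,\gamma(\lambda).\tag{2}$$
Here $\Gamma(X)$ is the graph $\Gamma$ with $X$ at its vertices and $G$ on its edges.

The exact theory corresponds to the choice $w=1$ on skeletons. A truncation vanishes on graphs with a bridge. If $\sigma$ is a proper two-legged divergent subgraph of a divergent $\Gamma$, and $\Gamma\backslash\sigma$ is obtained by replacing $\sigma$ by a simple line, then
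$$w(\Gamma)=w(\sigma)\,w(\Gamma\backslash\sigma).\tag{3}$$

A *context* is a connected plain graph $C$ with two or four legs and a distinguished vertex with numbered half-edges. The *rank* of a weight is
$$\rho(w)=\operatorname{rank}\big(w(C[\gamma])\big)_{C\text{ context},\ \gamma\in\mathbb S_4}.$$
For a truncation, (3) shows that every row is proportional to a row with $C\in\mathbb S_2\cup\mathbb S$.

### 2.2 The truncation associated to a formal series

For kernels, put $(X*_sX')_{1234}=\frac12X_{12ab}G_{aa'}G_{bb'}X'_{a'b'34}$. Write $XG$ for $X$ with its last two legs joined by $G$, and $XG^3X'$ for the contraction along $\langle\ ,\ \rangle$.

Let $P=\sum_{n\geq2}p_nh^n$. Let $(r_\pi)_{\pi\in\mathbb P}$ be numbers depending only on the completion of $\pi$, and put $R(V)=\sum'r_\pi\pi(V)$. Writing $P_c$ for $P$ evaluated with the product $*_c$, we consider
$$V=\lambda+\sum_cP_c(V)+R(V),\qquad \Sigma=\tfrac12\lambda G+\tfrac16\lambda G^3V,\qquad G=G_0+G_0\Sigma G.\tag{4}$$
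Let $Q=\sum_{n\geq1}q_nh^n$ be the compositional inverse of $h-P(h)$. Define a linear form $\mu$ on $\mathbb C[x]$ by $\mu(x^{n-1})=q_n$.

**Proposition 4.** *Equations (4) define a truncation $w=w_{P,r}$, whose value on a skeleton depends only on its completion. For $n\geq1$ and $c$-irreducible $\gamma_i$, put*
$$w_c(\gamma_1*_c\cdots*_c\gamma_n)=x^{n-1}\prod_iw(\gamma_i).$$
*Then, on $\mathbb S$,*
$$w=\mu\circ w_c,\qquad w(\pi[\gamma_1,\dots,\gamma_n])=r_\pi\prod_iw(\gamma_i),\tag{5}$$
$$w(\langle\gamma,\gamma'\rangle)=w(\gamma)w(\gamma')+\sum_c\mu\big((w_c(\gamma)-w(\gamma))\,w_c(\gamma')\big).\tag{6}$$

**Proof.** By lemma 1, $I_c=V-P_c(V)$ is the $c$-irreducible part of $V$. Since $V=Q_c(I_c)$, we get (5).

Iterating lemma 1 describes the completion of $\gamma$ as a tree of pieces. Each piece is either a completed element of $\mathbb P$, or a ring of $n+1\geq3$ double edges. Adjacent pieces are glued by deleting one vertex from each and joining the freed half-edges. The only constraint is that two rings are never glued into a longer ring. By (5), $w(\gamma)$ is the product of the $r_\pi$ and $q_n$ over the pieces.

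This description does not single out the added vertex. Read from any other vertex, it is the decomposition of the graph obtained by deleting that vertex. So $w(\gamma)$ depends only on the completion. The equation for $\Sigma$ gives $w(\langle\bullet,\gamma\rangle)=w(\gamma)$, so the same holds on $\mathbb S_2$, and $\Sigma$ is symmetric.

The tree of $\langle\gamma,\gamma'\rangle$ is obtained by joining those of $\gamma$ and $\gamma'$, unless both graphs are $c$-reducible for the same $c$. In that case two rings merge, and the weight is $\mu(w_c(\gamma)w_c(\gamma'))$. The term of index $c$ in (6) vanishes if either graph is $c$-irreducible, so (6) covers both cases. $\Box$

**Examples.**

1. $P=h^2/(1+h)$ gives $Q=h/(1-h)$. This is the exact theory if $r=1$, and the parquet approximation if $r=0$.
2. Take $P=\sum_{j=2}^{L-2}(-h)^j$, with $r_\pi=1$ for $|\pi|\leq L-2$ and $r_\pi=0$ otherwise. This gives the $L$-loop 4PI equations (see section 6).

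### 2.3 Counterterms

**Definition 5.** A *scheme* for a weight $w$ is a $K$-valued function $b$ on classes of marked graphs such that $b(\Gamma,\emptyset)=w(\Gamma)$, and such that the two- and four-legged series
$${\sum_\Gamma}'\sum_\delta b(\Gamma,\delta)\,\phi(\Gamma,\delta)$$
are regular in each degree in $\lambda$, for all data.

The scheme has *finitely many counterterms* if there are finitely many $K$-valued functions $z_i$, each defined on the plain divergent graphs with four legs (*quartic*) or with two legs and a given type (*quadratic*), such that every function
$$(\gamma_1,\dots,\gamma_p)\longmapsto b\big(C[\gamma_1,\dots,\gamma_p],\{\gamma_1,\dots,\gamma_p\}\big)$$
is a linear combination of products $z_{i_1}(\gamma_1)\cdots z_{i_p}(\gamma_p)$.

This says that the bare Green functions are sums of graphs whose vertices are $\lambda$ and the tensors $\sum'z_i(\gamma)\lambda^\gamma$. The places where these tensors occur are not restricted. Tensors differing by a permutation of indices are counted separately.

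A truncation is *multiplicatively renormalizable* if a scheme is obtained from (2) by replacing $\lambda$ with $\lambda+\sum'z(\gamma)\lambda^\gamma$, a symmetric tensor, and adding quadratic counterterms $Z_0+Z_1\Delta$ to $\Sigma$.

For a single field, different tensors $\lambda^\gamma$ coincide, and further cancellations are possible. We then regard $\lambda$ as a formal variable and allow arbitrary auxiliary equations.

**Definition 6.** A *finite system* is a system $X_i=F_i(X_1,\dots,X_p)$, $1\leq i\leq p$, for series of graphs with any fixed numbers of legs. Each $F_i$ is a finite $K[[\lambda]]$-linear combination of graphs, some of whose vertices stand for the unknowns. Each term has a coefficient divisible by $\lambda$, or contains at least two unknowns. There is then a unique solution divisible by $\lambda$.

The system *renormalizes $w$ for a single field* if $X_1=\sum'b(\Gamma)\Gamma$ is a series of connected four-legged graphs such that:

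1. $\lambda^{|\Gamma|}$ divides $b(\Gamma)$, and for plain $\Gamma$ the coefficient of $\lambda^{|\Gamma|}$ is $w(\Gamma)$;
2. the coefficients of $\phi(X_1)$, computed with $N=1$ and unit coupling, are regular for all media and test functions.

### 2.4 Main theorems

An *ideal* is a subspace $\mathcal J$ of $\mathbb C\mathbb S$ stable under $\gamma\mapsto C[\gamma]$ for all contexts $C\in\mathbb S$. The quotient $\mathbb C\mathbb S/\mathcal J$ inherits the operations $*_c$ and $\pi[\cdots]$.

**Theorem 7.** *For a truncation $w$, these conditions are equivalent:*

1. *$w$ has a scheme with finitely many counterterms.*
2. *$\rho(w)$ is finite.*
3. *The linear forms $w(\gamma)$ and $w(\langle\bullet,\gamma\rangle)$ vanish on an ideal $\mathcal J$ of finite codimension.*

*The least number of quartic counterterms is then $\rho(w)$, and two quadratic ones suffice. The bare Green functions are given by the parquet equations (8), with coefficients in the finite-dimensional algebra $\mathbb C\mathbb S/\mathcal J$.*

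**Theorem 8.** *A truncation is multiplicatively renormalizable if and only if, for some $\alpha\in\mathbb C$, one of the following holds:*

1. *$w(\Gamma)=\alpha^{\ell(\Gamma)}$ on all skeletons. This is the exact theory with $\hbar=\alpha$.*
2. *$\Sigma=0$, and $V$ solves the first equation of (4) with $P=\alpha h^2/(1+\alpha h)$, the $r_\pi$ being any numbers independent of the numbering of the legs.*

**Theorem 9.** *Suppose that $p_2\neq0$ and that $r$ has finite support. These conditions are equivalent:*

1. *$w_{P,r}$ has a scheme with finitely many counterterms.*
2. *A finite system renormalizes $w_{P,r}$ for a single field.*
3. *$Q$ is a rational function.*

**Theorem 10.** *For $n\geq4$ and $L\geq4$, the solution of the $L$-loop $n$PI equations has no scheme with finitely many counterterms. For $n=4$, no finite system renormalizes it for a single field, but it is renormalized by equations (9).*

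## 3. When is a truncation renormalizable?

### 3.1 Preliminary results

**Lemma 11.** *Let $\alpha_1,\dots,\alpha_p$ be non-isomorphic marked graphs with the same nonzero number of legs, and let $f_i\in K$. If $\sum f_i\phi(\mathcal R\alpha_i)$ is regular for all data, then every $f_i$ is regular. The same holds for $N=1$ and $\lambda=1$, with connected graphs in place of marked graphs.*

**Proof.** Suppose not. After multiplying by a power of $\varepsilon$, the $f_i$ are regular, the $f_i(0)$ are not all zero, and the sum vanishes at $\varepsilon=0$. Discard the indices with $f_i(0)=0$.

Let $C_i$ be the contracted graph of $\alpha_i$, with types forgotten. Choose $C$ among them with the largest number $E$ of edges and, subject to this, the most vertices. Take the part of degree $E$ in $D$ of the relation. It involves only the $C_i$ with $E$ edges, with $D$ on every edge and with no subtraction.

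Give the vertices of $C$ disjoint balls in $\mathbb R^4$. Give each half-edge $a$ of $C$ a function $u_a\in\mathcal E$ supported in the ball of its vertex. Polarize in $D$, and evaluate on the elements $u_a\otimes u_{a'}+u_{a'}\otimes u_a$, one for each edge $\{a,a'\}$ of $C$. The legs receive their own $u_a$.

A nonzero term sends the half-edges at each vertex of $C_i$ to a single vertex of $C$. Since $|C_i|\leq|C|$, it defines an isomorphism $C_i\to C$. We obtain a linear relation between products over the vertices of $C$, indexed by assignments of types and inserted graphs to these vertices. Different $\alpha_i$ give different assignments, so the relation is nontrivial.

But these products are linearly independent. Indeed, the forms $\int uu'$ and $\int u\Delta u'$ are independent, which separates the types. The tensors $\lambda^\gamma$ are also independent as $N$ and $\lambda$ vary, even for disconnected $\gamma$. To see this, take orthonormal vectors indexed by the edges and legs of $\gamma$, polarize in $\lambda$, and use for each vertex the symmetric product of its four vectors. Only $\gamma$ then has a nonzero value. $\Box$

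**Lemma 12.** *For $\gamma\in\mathbb S_4$, we have $S(\gamma)\neq0$. For every nonempty spinney $\delta$ of $\gamma$, the quotient $S(\gamma/\delta)/S(\gamma)$ lies in $\varepsilon\mathbb C[[\varepsilon]]$.*

**Proof.** Iterating (1) writes $S(\gamma)$ as a sum over the sequences of contractions of divergent subgraphs that reduce $\gamma$ to $\bullet$. A sequence contracting $\gamma_1,\dots,\gamma_k$ contributes a positive multiple of $(-\varepsilon)^{-k}\prod\beta(\gamma_i)$.

In a sequence of maximal length $k(\gamma)$, every $\gamma_i$ is primitive, since otherwise the sequence could be refined. These contributions all have the same sign, so the pole of $S(\gamma)$ has order exactly $k(\gamma)$. Finally, $k(\gamma/\delta)<k(\gamma)$. $\Box$

### 3.2 Proof of $1\Rightarrow2$ in theorem 7

**Proposition 13.** *Let $b$ be a scheme for any weight $w$. For every context $C$ and every $\gamma\in\mathbb S_4$,*
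$$\frac{b(C[\gamma],\{\gamma\})}{S(\gamma)}\in w(C[\gamma])+\varepsilon\mathbb C[[\varepsilon]].$$
*Consequently, $b$ has at least $\rho(w)$ quartic counterterms.*

**Proof.** On the markings of a fixed graph, $\mathcal R$ is unitriangular. So we can write
$$\sum_\delta b(\Gamma,\delta)\,(\Gamma,\delta)=\sum_\delta f(\Gamma,\delta)\,\mathcal R(\Gamma,\delta).$$
Here $f(\Gamma,\emptyset)=w(\Gamma)$, and $f$ is regular by lemma 11. For $\Gamma=C[\gamma]$,
$$b(\Gamma,\{\gamma\})=\sum_{\delta\text{ spinney of }\gamma}f(\Gamma,\delta)\,S(\gamma/\delta).$$
Lemma 12 now gives the first assertion.

With $k$ quartic counterterms, the matrix $b(C[\gamma],\{\gamma\})/S(\gamma)$ has rank at most $k$ over $K$. Its minors of size $k+1$ vanish, and so do their values at $\varepsilon=0$. $\Box$

### 3.3 Proof of theorem 8

In a multiplicative scheme, $b(C[\gamma],\{\gamma\})=w(C)z(\gamma)$. Applying proposition 13 to $C$ and to $\bullet$, we obtain
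$$w(C[\gamma])=w(C)\,w(\gamma)\qquad(\gamma\in\mathbb S_4).\tag{7}$$
Renumbering the half-edges of $C=\bullet$ shows that $w$ ignores the numbering of the legs. Let $\alpha$ be the weight of the bubbles, and let $a=w(\tau)$.

Let $\sigma\in\mathbb S_2\setminus\{\tau\}$, and let $\sigma_e$ be obtained by cutting an edge $e$ into two legs. Every nonempty set of vertices of $\sigma_e$ has at least four outgoing half-edges, so $\sigma_e\in\mathbb S_4$. As $\sigma=\tau[\sigma_e]$,
$$w(\sigma)=a\,w(\sigma_e)\quad\text{for every edge }e.$$
If $a=0$, then $\Sigma=0$, and (7) with lemma 1 gives case 2.

Suppose $a\neq0$. One insertion of a bubble into $\tau$ gives $\tau$ with a second $\tau$ on its loop. Its weight is $a\alpha$ by (7) and $a^2$ by (3). Hence $a=\alpha$.

We prove $w(\gamma)=\alpha^{\ell(\gamma)}$ on $\mathbb S_4$ by induction on $|\gamma|$. For non-primitive graphs this follows from (7). Let $\pi\in\mathbb P$. Split its vertices into two nonempty sets, joined by $j$ edges. Together, these sets have $4+2j$ outgoing half-edges. One set has at least four. The other is not a single vertex, so it has at least six. Thus $j\geq3$, and joining two legs of $\pi$ gives a skeleton $\sigma$.

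Let $e$ be an edge of $\sigma$ at a vertex carrying a leg. That vertex carries two legs of $\sigma_e$, so the other vertices span a proper divergent subgraph. Hence $\sigma_e$ is not primitive. Since $|\sigma_e|=|\pi|$,
$$w(\pi)=w(\sigma)/a=w(\sigma_e)=\alpha^{\ell(\pi)}.$$
The weights on $\mathbb S_2$ follow, and we are in case 1.

Conversely, in both cases $w$ is multiplicative under all insertions. The scheme $b(\Gamma,\delta)=w(\Gamma)S(\delta)$ is then multiplicative, with $z=wS$. $\Box$

**Remark.** In both cases, $\Gamma\mapsto w(\Gamma)\Gamma$ respects the Connes–Kreimer coproduct. The truncated Green functions therefore satisfy the same Faà di Bruno formula as the exact ones. In this sense, theorem 8 is a counterpart for Feynman graphs of the main theorem of [F1].

## 4. Is finite rank sufficient?

### 4.1 The minimal scheme

By theorem 2, $b(\Gamma,\delta)=w(\Gamma)S(\delta)$ is a scheme for any truncation $w$. We call it the *minimal scheme*.

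*Proof of $2\Rightarrow1$ in theorem 7.* Let $\gamma$ be plain and divergent, with four legs. Let $\gamma^0$ be the skeleton obtained by removing its maximal two-legged divergent subgraphs, and let $e(\gamma)$ be the product of their weights. By (3), $w(C[\gamma])=e(\gamma)w(C[\gamma^0])$. So the rank is unchanged if all such $\gamma$ are allowed as columns.

Choose contexts $C_1,\dots,C_{\rho(w)}$ whose rows form a basis, and put
$$z_i(\gamma)=w(C_i[\gamma])S(\gamma).$$
As quadratic counterterms take $wS$, once for each type, and call the corresponding tensors $Z_0,Z_1$. The function in definition 5 lies in the span of these functions in each variable separately; for a two-legged variable this follows from (3). It therefore lies in the tensor product of the spans. With proposition 13, this also gives the least number of counterterms.

*Proof of $2\Rightarrow3$.* Let $\mathcal J$ be the common kernel on $\mathbb C\mathbb S$ of the forms $w(C[\cdot])$, for contexts $C\in\mathbb S_2\cup\mathbb S$ other than $\tau$. This class of contexts is stable under insertion of elements of $\mathbb S$. So $\mathcal J$ is an ideal, of codimension at most $\rho(w)+1$.

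*Proof of $3\Rightarrow2$.* For $C\in\mathbb S$, the form $w(C[\cdot])$ vanishes on $\mathcal J$. Let $C\in\mathbb S_2\setminus\{\tau\}$. Exchanging the legs if necessary, we have $C=\langle\bullet,C'\rangle$ with the distinguished vertex in $C'$. So this form also vanishes on $\mathcal J$. Only the finitely many rows with $C=\tau$ remain. $\Box$

### 4.2 The bare equations

Consider kernels with coefficients in $\mathbb C\mathbb S$. Graphs act on them by insertion on the coefficients and by integration on the kernels. Put
$$\mathbf Z=\bullet\otimes\lambda+{\sum_\gamma}'e(\gamma)S(\gamma)\,\gamma^0\otimes\lambda^\gamma,$$
where $\gamma$ ranges over the plain divergent four-legged graphs. Let $Z'$ be the image of $\mathbf Z$ under $\gamma\mapsto w(\tau[\gamma])$, the legs 3 and 4 being joined. Put $\theta(\gamma,\gamma')=w(\langle\gamma,\gamma'\rangle)$.

**Proposition 14.** *The Green functions of the minimal scheme are $V=w(\mathbf V)$ and $\Sigma$, where $G=G_0+G_0\Sigma G$ and*
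$$\begin{aligned}\mathbf V&=\mathbf Z+\sum_c\mathbf\Phi_c+{\sum_{\pi\in\mathbb P}}'\pi(\mathbf V),\qquad \mathbf\Phi_c=(\mathbf V-\mathbf\Phi_c)*_c\mathbf V,\\ \Sigma&=Z_0+Z_1\Delta+\tfrac12Z'G+\tfrac16\theta(\mathbf ZG^3\mathbf V).\end{aligned}\tag{8}$$

**Proof.** Sort the marked graphs by the skeleton of $\Gamma/\delta$. The two-legged pieces on its lines come from two-legged subgraphs of $\Gamma$. By (3) their weights factor out, so they sum to $G$ on each line. Hence
$$V=w(\mathbf V),\qquad \mathbf V={\sum_{C\in\mathbb S}}'C(\mathbf Z),\qquad \Sigma=Z_0+Z_1\Delta+{\sum_{C\in\mathbb S_2}}'w(C(\mathbf Z)).$$
The numbering of half-edges is irrelevant, because $\mathbf Z$ is invariant under simultaneous permutations of legs and indices. Let $\mathbf\Phi_c$ collect the $c$-reducible $C$. Lemma 1 gives the first line of (8). Writing $C=\tau$ or $C=\langle\bullet,C'\rangle$ gives the second. $\Box$

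By the proof of $3\Rightarrow2$, both $w$ and $\theta$ pass to $\mathbb C\mathbb S/\mathcal J$. Hence so do equations (8). This completes the proof of theorem 7.

### 4.3 The bare equations of $w_{P,r}$

Put $Z=w(\mathbf Z)$ and $Y_c(x)=w_c(\mathbf Z)-Z$. In each degree in $\lambda$, $Y_c$ is a polynomial in $x$.

**Theorem 15.** *For all $P$ and $r$, the Green functions of the minimal scheme of $w_{P,r}$ are given by $G=G_0+G_0\Sigma G$ and*
$$\begin{aligned}V&=Z+\sum_c\mu(\Phi_c)+R(V),\\ I_c(x)&=V-\mu(\Phi_c)+Y_c(x),\\ \Phi_c(x)&=x\,I_c(x)*_c\big(I_c(x)+\Phi_c(x)\big),\\ \Sigma&=Z_0+Z_1\Delta+\tfrac12Z'G+\tfrac16ZG^3V+\tfrac16\sum_c\mu\big(Y_cG^3(I_c+\Phi_c)\big).\end{aligned}\tag{9}$$
*In particular, $V$ and $\Sigma$ are regular to all orders, in every medium.*

**Proof.** Put $\Phi_c=w_c(\mathbf\Phi_c)$ and $I_c=w_c(\mathbf V-\mathbf\Phi_c)$. The first line follows from (5) and (8). The coefficients of $\mathbf V-\mathbf\Phi_c-\mathbf Z$ are $c$-irreducible, so $w_c$ and $w$ agree on them. This gives the second line. The third follows from $w_c(\gamma*_c\gamma')=x\,w_c(\gamma)w_c(\gamma')$, and the fourth from (6). $\Box$

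**Examples.**

1. For the parquet equations, with any $r$, the form $\mu$ is evaluation at $x=1$, and $Y_c(1)=\mu(Y_c)=0$. So it suffices to replace $\lambda$ by $Z'$ in the term $\frac12\lambda G$ and by $Z$ elsewhere, and to add $Z_0+Z_1\Delta$ to $\Sigma$.
2. For the four-loop 4PI equations, $P=h^2$. The $q_n$ are the Catalan numbers, and
$$\mu(f)=\frac1{2\pi}\int_0^4f(x)\sqrt{\frac{4-x}{x}}\,dx.$$
The bare coupling $Z+Y_c(x)$ is thus a function on $[0,4]$.

*Proof of $1\Leftrightarrow3$ and $3\Rightarrow2$ in theorem 9.* Inserting $B_j$ into $B_i$ in the channel $s$ gives $B_{i+j-1}$. So the matrix of $w$ contains the Hankel matrix $(q_{i+j-1})_{i\geq1,j\geq2}$. If $\rho(w)$ is finite, then $Q$ is rational by Kronecker's theorem.

If $Q$ is rational, $\mu$ vanishes on a nonzero ideal $(\chi)$ of $\mathbb C[x]$. Let $C\neq\tau$ be a context in $\mathbb S_2\cup\mathbb S$, and let $\gamma'$ be its completion with the distinguished vertex deleted. Then $C[\gamma]$ has the same completion as $\langle\gamma,\gamma'\rangle$. By (6), the row of $C$ lies in the finite-dimensional span of the forms $\mu(x^jw_c)$. So $\rho(w)$ is finite.

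Finally, read (9) in $\mathbb C[x]/(\chi)$. Write $G=G_0+G_0TG_0$, with $T=\Sigma+\Sigma G_0T$. Eliminate $\Sigma$ and $I_c$, and substitute the third line into the first. The result is a finite system for $V$, $T$ and the coordinates of the $\Phi_c$. Its first component is $\mathcal R\sum'w(\Gamma)\lambda^{|\Gamma|}\Gamma$, which satisfies definition 6. $\Box$

## 5. The case of a single field

We prove $2\Rightarrow3$ in theorem 9. Suppose that a finite system renormalizes $w=w_{P,r}$, with $X_1=\sum'b(\Gamma)\Gamma$. We show that the bare coefficients of the chains form an algebraic series, and then compute their leading poles.

### 5.1 Chains in a finite system

**Lemma 16.** *The series $\sum_nb(B_n)u^n$ is algebraic over $K((\lambda))(u)$.*

**Proof.** Call two graphs with $k$ legs, connected or not, equivalent if every insertion at a $k$-valent vertex of a graph yields a chain for both or for neither. This relation is compatible with insertions, and the chains form a union of classes.

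For each $k$ there are finitely many classes. Indeed, the graphs that never yield a chain form one class. In any other graph, at most $k$ vertices carry legs, and the other vertices form runs of double edges between them. Shortening each nonempty run to one vertex preserves the class and leaves a graph of bounded size.

Split each unknown according to these classes, and replace each graph $\Gamma$ by $u^{|\Gamma|}$. The finitely many resulting series satisfy a square polynomial system over $K[[\lambda]][u]$. Its Jacobian matrix at the solution is the identity modulo $\lambda$. By the Jacobian criterion, these series are algebraic. As $|\mathrm{Aut}\,B_n|=2^{n-1}$, the lemma follows by rescaling $u$. $\Box$

We shall use the fact that algebraicity survives specialization. Let $F\in\mathcal O[[u]]$ be algebraic over $k(u)$, where $k$ is a field containing the ring $\mathcal O$. Then the image of $F$ under any morphism from $\mathcal O$ to a field $k'$ is algebraic over $k'(u)$. Indeed, the linear dependence of finitely many series $u^iF^j$ is expressed by the vanishing of minors.

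### 5.2 The leading poles

Let $\beta_0>0$ be the value of $\beta$ on the bubbles, and put $\lambda=-2\varepsilon t/\beta_0$. Define $g\in\mathbb C[x][[t]]$ by
$$\partial_tg=xg^2+\eta(t),\qquad \eta=2\mu(xg^2),\qquad g|_{t=0}=1.\tag{10}$$

**Lemma 17.** *The element $b(B_n)/\lambda^n$ lies in $\mathbb C[[\varepsilon,t]]$. Its value at $\varepsilon=0$ is $\mu(x^{n-1}g^n)$.*

**Proof.** The operator $\mathcal R$ is unitriangular and does not increase the number of vertices. So $X_1=\mathcal R\sum'f(\Gamma)\Gamma$, where $\lambda^{|\Gamma|}$ divides $f(\Gamma)$. The coefficients of $f(\Gamma)$ are regular by lemma 11. For plain $C$,
$$b(C)={\sum_{(\gamma_v)}}'f(C[(\gamma_v)])\prod_vS(\gamma_v),\tag{11}$$
where each $\gamma_v$ is $\bullet$ or is divergent with four legs. We have $|\gamma_v|\geq\ell(\gamma_v)+1$, with equality only if $\gamma_v$ is plain. In particular, the coefficient of $\lambda^{|C|}$ in $f(C)$ is $w(C)$.

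By (1), the pole of $S(\gamma)$ has order at most $\ell=\ell(\gamma)$, and only contractions of one-loop subgraphs contribute to this order. For plain $\gamma$, assertion 3 of theorem 2 excludes self-loops. Therefore
$$\lambda^\ell S(\gamma)\big|_{\varepsilon=0}=\nu(\gamma)\,(2t)^\ell/\ell!,$$
where $\nu(\gamma)$ counts the sequences of bubble contractions reducing $\gamma$ to $\bullet$.

By (11), $b(C)/\lambda^{|C|}$ lies in $\mathbb C[[\varepsilon,t]]$. Call its value at $\varepsilon=0$ $w_t(C)$; only plain $\gamma_v$ contribute to it. Let $\partial$ be the operator that contracts one bubble in all possible ways. A sequence of contractions is a shuffle of sequences inside the $\gamma_v$, so
$${\sum}'w_t(C)\,C=e^{2t\partial}\,{\sum}'w(C)\,C.$$
A bubble has two automorphisms. Hence
$$\partial_tw_t(C)=\sum_{v}\sum_c w_t\big(C\text{ with }\bullet*_c\bullet\text{ inserted at }v\big),\qquad w_0=w.\tag{12}$$

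These equations determine $w_t$ on the graphs generated from $\bullet$ by inserting bubbles. For such a graph $C\neq\bullet$, the iterated decomposition of lemma 1 contains only products. Give a product with $n$ links, of which $j$ are single vertices, the factor $\mu(x^{n-1}g^j)$. We claim that $w_t(C)$ is the product of these factors.

At $t=0$ this is (5). At a link that is a single vertex, one of the three insertions changes $(n,j)$ into $(n+1,j+1)$. The other two change it into $(n,j-1)$ and create a factor $\mu(xg^2)$. So (12) follows from (10), which proves the claim. Finally, $w_t(\bullet)=\mu(g)$, since both have derivative $3\mu(xg^2)$ and initial value 1. $\Box$

By lemmas 16 and 17, rescaling $u$ and specializing, the series
$$F(u)=\sum_{n\geq1}\mu(x^{n-1}g^n)\,u^n$$
is algebraic over $\mathbb C((t))(u)$.

### 5.3 A transcendence result

**Proposition 18.** *If $p_2\neq0$ and $F$ is algebraic over $\mathbb C((t))(u)$, then $Q$ is rational.*

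**Proof.** Specializing $t=0$ shows that $Q$ is algebraic. Suppose it is not rational. Put $y=xg$ and $W=Q(1/x)/x$. Primes denote derivatives in $x$.

*First step: a relation between $y$ and $y'$.* Let $\Omega$ be the field of Puiseux series in $1/x$. By Taylor's formula, the group $x+t\,\mathbb C[x][[t]]$ acts by composition on $\Omega[[t]]$, through $\mathbb C[[t]]$-algebra automorphisms. Let $\xi$ be the inverse of $y$ in this group, and put $U=(W\circ\xi)\xi'$.

Write $\operatorname{Res}$ for the coefficient of $x^{-1}$. It is invariant under $f\mapsto(f\circ\xi)\xi'$, since the difference is a derivative. Thus
$$\operatorname{Res}\,x^nU=\operatorname{Res}\,y^nW,$$
which is $\mu(x^{n-1}g^n)$ for $n\geq1$, and zero for $n=0$. Hence
$$U=x^{-1}F(1/x)+E,\qquad E\in\mathbb C[x][[t]].$$

Choose an automorphism $\iota$ of the algebraic closure of $\mathbb C(x)$ in $\Omega$ which fixes $\mathbb C(x)$ and satisfies $H=\iota W-W\neq0$. It commutes with differentiation. Apply it to the coefficients of the powers of $t$. It fixes $E$, and $U-E$ is algebraic over $\mathbb C((t))(x)$. So the same is true of
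$$\iota U-U=(H\circ\xi)\xi'.$$
Composing with $y$, we find that $y$ and $y'/H$ are algebraically dependent over $\mathbb C((t))$.

*Second step: initial forms.* Choose $d$ with $H\in\mathbb C((x^{-1/d}))$. Give $x^it^j$ the degree $j-2i$, and consider the subring of $\mathbb C((x^{-1/d}))[[t]]$ formed by the series whose degrees are bounded below. Let $\operatorname{in}(f)$ be the part of lowest degree. This map is multiplicative, and it extends to the field of fractions. Taking the lowest part of the relation above, we see that $\operatorname{in}(y)$ and $\operatorname{in}(y'/H)$ are algebraically dependent over $\mathbb C(t)$.

By (10), $\partial_ty=y^2+x\eta$. So $y=-\partial_t\psi/\psi$, where
$$\psi=1-xt-x\int_0^t\!\!\int_0^{t_1}\eta\,\psi\,dt_2\,dt_1.$$
The operator $x\iint$ preserves the degree, and $\eta_0=\eta(0)=2p_2$ is nonzero. With $\kappa^2=\eta_0x$, we obtain
$$\operatorname{in}(\psi)=-\frac{x\sin\kappa t}{\kappa},\qquad y_0=\operatorname{in}(y)=-\kappa\cot\kappa t.$$
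Since $y_0'\neq0$, we also have
$$\operatorname{in}(y')=y_0'=\frac{y_0+ty_0^2+\eta_0tx}{2x}.$$
Moreover, $\operatorname{in}(H)$ is a nonzero multiple of some $x^a$. Consequently $y_0$ and
$$x^{-a-1}(y_0+ty_0^2)+\eta_0t\,x^{-a}\tag{13}$$
are algebraically dependent over $\mathbb C(t)$.

The series $z\cot z$ is transcendental, so $t$, $x$ and $y_0$ are algebraically independent. Expression (13) is a nonconstant Laurent polynomial in $x^{1/d}$ over $\mathbb C(t,y_0)$. It is therefore transcendental over that field, a contradiction. $\Box$

This completes the proof of theorem 9.

## 6. The case of the $n$PI effective actions

### 6.1 Construction

We recall the definition [B, CG]. In the symmetric phase only even orders occur. Let $\mathcal W$ be the logarithm of the partition function with covariance $G_0$ and interaction $\sum_{k\leq n}J_k\varphi^k/k!$. Let $M_k$ be the moments, $G=M_2$, and let $V_m$, $4\leq m\leq n$, be the proper vertices.

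Each $M_k$ is a sum of forests with $k$ leaves, with lines $G$ and vertices $V_m$. By inverting the skeleton expansion, each $J_k$ with $k\geq4$ is $V_k$ plus a series of 1PI graphs in $G$ and the $V_m$. Up to a sign and a constant, the $n$PI effective action is
$$\mathcal W-\sum_k\frac{J_kM_k}{k!}+\frac{\lambda M_4}{24}=\frac12\operatorname{tr}\log G-\frac12\operatorname{tr}G_0^{-1}G+\frac{\lambda M_4}{24}+\Psi.$$
Here $\Psi$ is a series of vacuum graphs in $G$ and the $V_m$, and
$$\frac{\partial\Psi}{\partial V_m}=-\sum_{k\geq4}\frac1{k!}\,J_k\,\frac{\partial M_k}{\partial V_m}.\tag{14}$$
The $L$-loop equations express stationarity once the graphs of $\Psi$ with more than $L$ loops are dropped.

For $n=4$, the vertex equation is $\lambda=J_4$, restricted to graphs with at most $L-2$ vertices. The exact $J_4$ is $V-\sum_cP_c(V)-R(V)$, with $P=h^2/(1+h)$ and $r=1$. Each graph of $\Psi$ is invariant under linear changes of the field, and stationarity in these directions gives $\Sigma=\frac12\lambda G+\frac16\lambda G^3V$. We recover example 2 of section 2.2.

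### 6.2 Proof of theorem 10

By (14), a graph of $\Psi$ with a chosen vertex is obtained by attaching all the leaves of a forest containing that vertex to a graph of $J_k$. So the graphs of $\Psi$ have no self-loop and no cut vertex. In particular, $V_m$ occurs only if $m-1\leq L$.

The graphs with two vertices contribute $-V_mG^m/m!$ to (14). The vertex equations therefore read
$$V_m=\lambda\,\delta_{m,4}+(\text{connected graphs with at least two vertices and no self-loop}).$$
Solving them with the equation for $G$, in powers of $\lambda$, defines a weight $w$.

We compute the terms of the equation for $V_4$ that are chains. A 1PI subgraph of a chain is a subchain, and so has four legs. Hence only $k=4$ contributes chains to (14). For the same reason, the chain part of $J_4$ is the inverse $h/(1+h)$ of the chain part $h/(1-h)$ of the skeleton expansion. The completion of $B_j$ has $j+2$ loops. So the chain part of the $L$-loop equation is $\lambda=T_s(V_4)$, where
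$$T(h)=\sum_{j=1}^{L-2}(-1)^{j-1}h^j.$$

Solving the equations inserts two-legged graphs into lines, and connected graphs into the vertices of graphs without self-loops. The first operation never gives a chain. If the second gives a chain, the inserted graphs are connected induced subgraphs of it. They are therefore subchains, and the outer graph is a chain. It follows that $\sum_jw(B_j)h^j$ is the compositional inverse of $T$.

Since $\deg T\geq2$, this inverse is not rational. The Hankel matrix $(w(B_{i+j-1}))$ thus has infinite rank, and proposition 13 gives the first assertion. For $n=4$, we have $p_2=1$ and $r$ has finite support, so the other assertions follow from theorems 9 and 15. $\Box$

**Remark.** For $n\geq6$, the result concerns schemes valid for all $N$ and $\lambda$. The statement for a single field is proved here only for $n=4$.
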